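# Quasi-Polynomial Simulation Budgets for Non-Gaussian Intractable Likelihoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic Likelihood (SL) scales to many summary statistics because it assumes that they are normal. Approximate Bayesian Computation (ABC) makes no such assumption, but its simulation cost grows exponentially with their number, $d$. We show that this conflict is not intrinsic. Consider any simulator whose sensitivity to its random inputs is at most $\kappa$ times the tolerance, in every direction of the summary space. We prove that its Gaussian-kernel ABC likelihood can be estimated to any fixed total variation accuracy from $\exp\{O(\kappa^2\log^4 d)\}$ simulations, provided that $\kappa$ and the number of inputs are polynomial in $d$. The inputs may be continuous or discrete, and they are never observed. No normality, log-concavity or low-dimensional structure is assumed. We also prove that $\exp(c\kappa^2\log^2 d)$ simulations are necessary when $\kappa^2\le\sqrt d$, even if the inputs can be chosen adaptively. Up to logarithmic factors, the effective dimension of the problem is therefore $\kappa^2$ rather than $d$. The main tool is a new inequality which bounds the distance between two smoothed laws whose low-order moments agree. The results concern the number of simulations, not computing time.

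## 1 Introduction

Synthetic Likelihood (Wood, 2010) fits a normal density to $m$ simulated vectors of $d$ summary statistics, and evaluates it at the observed vector. The difficulty of improving on this is visible in a very simple model. Let

$$S_k=f(U_k),\qquad U_k\sim N(0,1)\ \text{independently},\qquad k=1,\dots,d,$$

where $f$ is Lipschitz and $f(U_1)$ is skewed. As $d$ grows, the total variation distance between the law of $S$ and its moment-matched normal approximation tends to one. A kernel estimator, which is what ABC implicitly uses, has no such bias. However, it needs exponentially many simulations before any of them falls near the data. Independence offers a way out in this example, but a black-box simulator reveals no comparable structure.

Fasiolo et al. (2016) sought a density estimator that captures large departures from normality and remains scalable in $d$. They proposed an extended empirical saddlepoint approximation, proved consistency of the resulting parameter estimator for fixed $d$, and supported scalability by experiment. This leaves a basic question open: can any estimator recover a general non-Gaussian likelihood from fewer than exponentially many simulations? We answer it for simulators of bounded sensitivity.

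Write the simulated summaries as $S=G(U)$, where $U=(U_1,\dots,U_q)$ collects the independent random inputs, or seeds. Our target is the density $p$ of

$$Y=G(U)+\sigma Z,\qquad Z\sim N(0,I_d). \tag{1}$$

This is the ABC likelihood with a Gaussian kernel and tolerance $\sigma$. It is the exact likelihood if the model includes Gaussian observation error (Wilkinson, 2013), or if the observed summaries are perturbed as in noisy ABC (Fearnhead and Prangle, 2012).

Suppose, for instance, that the seeds are Gaussian, that $G$ is $\kappa\sigma$-Lipschitz and that $d/3\le q\le d^{O(1)}$. Let $m^*$ be the smallest number of simulations that guarantees a fixed total variation error for every such $G$. Theorems 2 and 4 give, for large $d$,

$$c\,\kappa^2\log^2 d\ \le\ \log m^*\ \le\ C\,\kappa^2\log^4 d,\qquad 1\le\kappa^2\le\sqrt d. \tag{2}$$

The kernel estimator needs $\log m\ge c\,d\log(2\kappa)$ on the same class.

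Earlier guarantees do not reach this regime. The rates of ABC deteriorate with $d$ (Blum, 2010; Barber et al., 2015), while the asymptotic theory of SL rests on a central limit theorem for a fixed number of summaries (Frazier et al., 2023). Model (1) is a Gaussian location mixture, for which general bounds depend at least exponentially on $d$ (Goldfeld et al., 2020; Saha and Guntuboyina, 2020). The theory of generative models replaces $d$ with a latent or compositional dimension, which must then be small (Schreuder et al., 2021; Chae et al., 2023).

The closest result that we know of is due to Gatmiry et al. (2024). They learn Gaussian mixtures in quasi-polynomial time, by polynomial approximation of scores, when the mixing law is supported on a few balls of radius comparable to $\sigma$. Here the law of $S$ may spread over a radius of order $\kappa\sigma\sqrt d$, and may need exponentially many such balls. Bizeul and Klartag (2025) show that Lipschitz functions of an observed Gaussian vector can be learned to fixed relative error from polynomially many samples. Applied to $G$, this leaves an error proportional to $\sqrt d$, which gives no control in total variation. Our argument estimates the law of $Y$ without estimating $G$.

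Section 2 gives the moment comparison inequality, and Section 3 defines the class of simulators and the estimator. Section 4 contains the upper and lower bounds, together with their consequences for posterior inference. Three examples follow in Section 5.

Throughout, TV is the total variation distance, $|\cdot|$ is the Euclidean norm of a vector or tensor, and $\|V\|_r=(\mathbb E|V|^r)^{1/r}$. From here on, $c$ and $C$ are positive absolute constants whose values may change between occurrences.

## 2 Moment approximations

Gaussian SL retains two moments of the summaries, and saddlepoint methods try to use all of them. We first ask how many are needed. A law $\nu$ has Poincaré constant at most $\eta^2$ if

$$\operatorname{var}_\nu(f)\le\eta^2\,\mathbb E_\nu|\nabla f|^2$$

for every smooth $f$. Such a law has moments of all orders.

**Theorem 1.** *Let $\nu$ and $\nu'$ be laws on $\mathbb R^d$ with Poincaré constants at most $\eta^2$, whose moments agree up to order $2K$, with $K\ge1$. Then*

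$$\mathrm{TV}\{\nu*N(0,\sigma^2I),\ \nu'*N(0,\sigma^2I)\}^2\le 12\,d\left\{\frac{4(K+1)\eta^2}{\sigma^2}\right\}^K .$$

*Proof.* See Appendix A.

The dimension appears only as a prefactor. Hence $O(\log d)$ moments suffice when $\eta^2\le c\sigma^2/\log d$, even though both laws may extend over a radius $\eta\sqrt d$.

This condition requires a tolerance larger than the spread of each summary, which is not the case of interest. We therefore condition on a slightly noisy copy, $W$, of the seeds. Given $W$, the summaries fluctuate little, and a version of Theorem 1 applies. Their conditional moments, in turn, are very nearly functions of low degree in $W$. So $p$ is determined, up to a small error, by quasi-polynomially many numbers.

Some ingredients have a history. Moment matching is a standard route to the entropy of normal mixtures in fixed dimension (Ghosal and van der Vaart, 2001). Decomposing a law through a noisy observation is the idea behind stochastic localization (Eldan, 2013). Iterating a Poincaré inequality on centred derivatives appears in higher-order concentration (Götze and Sambale, 2019) and, through Appell polynomials, in work on log-concave measures (Balasubramanian and Kasiviswanathan, 2026). We combine that iteration with the orthogonality relation satisfied by the score. The result is a geometric decay estimate, in the spirit of Saint-Venant's principle, which needs no convexity.

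## 3 A minimum distance density estimator

We suppress the model parameters, $\theta$, until Section 4. Fix $\sigma>0$, $\kappa\ge1$ and an accuracy $\varepsilon\in(0,1)$, and put

$$\Lambda=10+\log(dq\kappa/\varepsilon).$$

**Assumption 1.** One of the following holds.

(a) The seeds are $U\sim N(0,I_q)$ and $G$ is locally Lipschitz. In this case let $\Gamma(U)=\nabla G(U)\nabla G(U)^T$, where $\nabla G$ is the $d\times q$ Jacobian.

(b) The seeds are independent, with arbitrary laws, and changing any one of them moves $G$ by at most $\sigma/\sqrt\Lambda$. In this case let

$$\Gamma(U)=\sum_{i=1}^q\mathbb E(D_iD_i^T\mid U),$$

where $D_i$ is the change in $G$ when $U_i$ is replaced by an independent copy.

**Assumption 2.** The sensitivity matrix satisfies $\big\|\,\|\Gamma(U)\|_{\rm op}\big\|_{\Lambda^2}\le\kappa^2\sigma^2$.

Every $\kappa\sigma$-Lipschitz function of Gaussian seeds satisfies both assumptions. Case (b) requires no continuity. Notice that Assumption 2 bounds the largest eigenvalue of $\Gamma$, not its trace, so all $d$ summaries may vary on the scale $\kappa\sigma$.

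**Proposition 1.** *Let $\delta=\varepsilon/200$. There are densities $p_1,\dots,p_N$, depending only on $(d,q,\kappa,\sigma,\varepsilon)$, with*

$$\log N\le\exp(C\kappa^2\Lambda^4),$$

*such that $\min_j\mathrm{TV}(p_j,p)\le34\delta$ for every simulator that satisfies Assumptions 1 and 2 and has $|\mathbb ES|\le\sigma e^\Lambda$.*

*Proof.* See Appendix B.

Algorithm 1 selects among these candidates by the minimum distance method of Yatracos (1985); see also Devroye and Lugosi (2001).

> **Algorithm 1.** Estimating $p$
>
> 1. Simulate $Y_0,Y_1,\dots,Y_m$ independently.
> 2. Centre the candidates by setting $\tilde p_j(y)=p_j(y-Y_0)$.
> 3. Form the sets $A_{jl}=\{y:\tilde p_j(y)>\tilde p_l(y)\}$. Let $P_m$ be the empirical law of $Y_1,\dots,Y_m$.
> 4. Return the candidate $\hat p\in\{\tilde p_1,\dots,\tilde p_N\}$ that minimizes $\max_{j,l}\big|\int_{A_{jl}}\hat p-P_m(A_{jl})\big|$.

## 4 Use for likelihood-free inference

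The following is our main result.

**Theorem 2.** *Let $m\ge\exp(C\kappa^2\Lambda^4)$. Under Assumptions 1 and 2, Algorithm 1 satisfies*

$$\mathbb E\,\mathrm{TV}(\hat p,p)\le\varepsilon .$$

*If the simulated density $p$ is only within total variation $\varepsilon_0$ of a density that satisfies the assumptions, the bound is $\varepsilon+4\varepsilon_0$.*

*Proof.* See Appendix C.

The algorithm sees only outputs. Hence the assumptions need to hold for some representation of the law of $S$, not necessarily for the one that was coded. The theorem also controls the relative error of the likelihood at the data. If $Y^0\sim p$ is independent of the simulations, Markov's inequality gives

$$\Pr\left\{\left|\frac{\hat p(Y^0)}{p(Y^0)}-1\right|>\sqrt\varepsilon\right\}\le2\sqrt\varepsilon .$$

We now restore $\theta$. The error of an estimated posterior is its total variation distance from the target, averaged over the simulations and over data drawn from the prior predictive law.

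**Theorem 3.** *(i) Suppose that Assumptions 1 and 2 hold for each $\theta$. Suppose also that the parameter space splits into $J$ cells, within each of which $p(\cdot\mid\theta)$ varies by at most $\varepsilon$ in total variation. Then, for any prior, $J\exp(C\kappa^2\Lambda^4)$ simulations give the posterior with error at most $4\varepsilon$.*

*(ii) Suppose that $(\theta,U)$ is standard normal in $\mathbb R^{d_\theta+q}$ and that $G(\theta,u)$ is jointly $L$-Lipschitz. For $h\in(0,1]$, put $\kappa^2=L^2/\sigma^2+h^{-2}$, and define $\Lambda$ using the dimensions $d+d_\theta$ and $q+d_\theta$. Then $\exp(C\kappa^2\Lambda^4)$ simulations in total give the posterior, convolved with $N(0,h^2I)$, with error at most $2\varepsilon$.*

*Proof.* See Appendix C.

Part (i) suits a few parameters of interest, with nuisance parameters counted among the seeds. Part (ii) allows $\theta$ to be high-dimensional. Its target is the kernel-smoothed posterior that is commonly reported in ABC.

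The next result shows that the budget cannot be polynomial, and that its exponent has the right dependence on $\kappa$.

**Theorem 4.** *Let $q=\lfloor d/3\rfloor$, $U\sim N(0,I_q)$ and $1\le\kappa^2\le d/\log d$. Consider any randomized procedure that evaluates $G$ exactly at $m$ adaptively chosen seed vectors and returns a density $\hat p$. If*

$$\log m\le c\,\kappa^2\log d\ \log\frac{2d}{\kappa^2\log d},$$

*then there is a $\kappa\sigma$-Lipschitz $G$ for which $\mathbb E\,\mathrm{TV}(\hat p,p)\ge1-o(1)$ as $d\to\infty$, uniformly in $\kappa$.*

*Proof.* See Appendix D.

Theorems 2 and 4 prove (2). They also determine $\log m^*$ up to logarithmic factors throughout $1\le\kappa^2\le d/\log d$. At the upper end of this range the cost is at least $e^{cd}$. Convolution contracts total variation, so estimating the unsmoothed law of $S$ also costs at least $e^{cd}$. A positive tolerance is therefore essential.

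For comparison, take $G(u)=\kappa\sigma u$. The usual ABC estimator is the average of the $N(S_i,\sigma^2I)$ densities, and it puts mass tending to one within distance $\sigma\sqrt{2d}$ of the simulated points. A new $Y$ falls in that region with probability at most

$$m\Pr\{\chi^2_d\le2d/(1+2\kappa^2)\}\le m(2\kappa)^{-cd}.$$

This estimator therefore needs exponentially many simulations even when $\kappa=1$.

## 5 Examples

### 5.1 Nonlinear state space model

Let $N_t=F(N_{t-1},U_t)$, with fixed $N_0$ and standard normal innovations, and suppose that

$$|F(x,u)-F(x',u')|\le\varrho|x-x'|+L|u-u'|,\qquad \varrho<1.$$

By Young's convolution inequality, the whole path is an $L/(1-\varrho)$-Lipschitz function of the innovations. If the states are observed with independent $N(0,\sigma^2I)$ errors, Theorem 2 applies to the full-data likelihood with $\kappa=\max[1,L/\{\sigma(1-\varrho)\}]$. The budget is quasi-polynomial in both the length of the series and the dimension of the state.

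### 5.2 Correlated shifted exponential distribution

Fasiolo et al. (2016) study shifted exponential margins of rate $\beta$, joined by a Gaussian copula with correlation matrix $\Sigma$. These can be written as

$$S_k=\theta_k-\beta^{-1}\log\{1-\Phi(V_k)\},\qquad V=\Sigma^{1/2}U.$$

The normal hazard function is at most $1+|v|$. Clipping each $V_k$ at $\pm\{2\log(2d/\varepsilon)\}^{1/2}$ changes the law by at most $\varepsilon$ and makes the simulator Lipschitz. Theorem 2 then applies with $\varepsilon_0=\varepsilon$ and

$$\kappa^2=1+C\|\Sigma\|_{\rm op}\log(2d/\varepsilon)/(\beta\sigma)^2 .$$

### 5.3 Population dynamics with thresholds

Let $N_t$ be a stationary Markov chain on a standard Borel space, whose transition kernel dominates $a$ times a fixed probability law, for some $a>0$. Discrete states, crashes and chaotic skeletons are all allowed. Take

$$S=n^{-1/2}\sum_{t=1}^ng(N_t),\qquad |g|\le g_*,\qquad \mathbb E\{g(N_t)g(N_t)^T\}\preceq vI_d .$$

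The chain can be driven by independent seeds, each of which regenerates it with probability $a$. Put $\ell=\lceil a^{-1}\log(n/\varepsilon)\rceil$, and replace each $N_t$ by the state reached from a fixed starting point using only its last $\ell$ seeds. This changes $S$ with probability at most $\varepsilon$.

There are now at most $n+\ell$ seeds, each of which moves $S$ by at most $2g_*\ell/\sqrt n$. By Cauchy–Schwarz, each term of $\Gamma$ has mean at most $4\ell^2(v+g_*^2/n)I_d/n$. Terms whose indices agree modulo $2\ell$ are independent. For independent positive semi-definite matrices of norm at most $z$, the matrix Chernoff inequality (Tropp, 2012) bounds the $L^r$ norm of the largest eigenvalue of their sum by $C\{\mu+z(r+\log d)\}$, where $\mu$ is the norm of the expected sum. For $n\ge\ell$, summing over the $2\ell$ groups gives

$$\big\|\,\|\Gamma\|_{\rm op}\big\|_{\Lambda^2}\le C(\ell^2v+g_*^2\ell^3\Lambda^2/n).$$

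Hence Theorem 2 applies with $\varepsilon_0=\varepsilon$ and $\kappa^2=C(1+\ell^2v/\sigma^2)$, as soon as $n\ge4g_*^2\ell^3\Lambda^2/\sigma^2$. If $g_*^2=O(d)$ and $a$, $v$ and $\sigma$ are fixed, a quasi-polynomial budget thus accommodates $d$ as large as $n$ divided by a power of $\log n$.

## 6 Conclusions

Dropping the normality assumption of SL need not bring back an exponential simulation cost. Under a bound on sensitivity, the likelihood at a fixed tolerance can be recovered from quasi-polynomially many runs. The exponent is governed by the squared ratio of sensitivity to tolerance.

Three limitations remain. First, Algorithm 1 searches an enormous set of candidates and our constants are very large, so it establishes what the simulations contain rather than offering a practical method. Second, the bounds in (2) differ by a factor $\log^2d$. Third, the guarantee holds for data that are typical of (1), and says nothing about the likelihood far in its tails. It would be valuable to know for which simulators a comparable budget can be attained by a tractable estimator.

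## References

Balasubramanian, K. and S. Kasiviswanathan (2026). A dimension-free bound on the Poincaré constant of isotropic log-concave measures. arXiv:2610.07728.

Barber, S., J. Voss and M. Webster (2015). The rate of convergence for approximate Bayesian computation. *Electronic Journal of Statistics* 9, 80–105.

Bizeul, P. and B. Klartag (2025). Entropy and learning of Lipschitz functions under log-concave measures. arXiv:2509.10355.

Blum, M. G. B. (2010). Approximate Bayesian computation: a nonparametric perspective. *Journal of the American Statistical Association* 105, 1178–1187.

Chae, M., D. Kim, Y. Kim and L. Lin (2023). A likelihood approach to nonparametric estimation of a singular distribution using deep generative models. *Journal of Machine Learning Research* 24.

Devroye, L. and G. Lugosi (2001). *Combinatorial Methods in Density Estimation*. Springer.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geometric and Functional Analysis* 23, 532–569.

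Fasiolo, M., S. N. Wood, F. Hartig and M. V. Bravington (2016). An extended empirical saddlepoint approximation for intractable likelihoods. arXiv:1601.01849.

Fearnhead, P. and D. Prangle (2012). Constructing summary statistics for approximate Bayesian computation. *Journal of the Royal Statistical Society B* 74, 419–474.

Frazier, D. T., D. J. Nott, C. Drovandi and R. Kohn (2023). Bayesian inference using synthetic likelihood: asymptotics and adjustments. *Journal of the American Statistical Association* 118, 2821–2832.

Gatmiry, K., J. Kelner and H. Lee (2024). Learning mixtures of Gaussians using diffusion models. arXiv:2404.18869.

Ghosal, S. and A. W. van der Vaart (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Annals of Statistics* 29, 1233–1263.

Goldfeld, Z., K. Greenewald, J. Niles-Weed and Y. Polyanskiy (2020). Convergence of smoothed empirical measures with applications to entropy estimation. *IEEE Transactions on Information Theory* 66, 4368–4391.

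Götze, F. and H. Sambale (2019). Higher order concentration in presence of Poincaré-type inequalities. In *High Dimensional Probability VIII*. Birkhäuser.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Mathematics 1206. Springer.

Saha, S. and A. Guntuboyina (2020). On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising. *Annals of Statistics* 48, 738–762.

Schreuder, N., V.-E. Brunel and A. Dalalyan (2021). Statistical guarantees for generative models without domination. In *Algorithmic Learning Theory*.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 389–434.

Wilkinson, R. D. (2013). Approximate Bayesian computation (ABC) gives exact results under the assumption of model error. *Statistical Applications in Genetics and Molecular Biology* 12, 129–141.

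Wood, S. N. (2010). Statistical inference for noisy nonlinear ecological dynamic systems. *Nature* 466, 1102–1104.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Annals of Statistics* 13, 768–774.

## Appendix A. Proof of Theorem 1

We prove a version that tolerates small errors, because Appendix B needs it. Fix an integer $K\ge1$ and numbers $\xi\in[0,1]$, $R\ge1$ and $\eta>0$, with

$$b=4(K+1)\eta^2\le1.$$

Call the law of $X$ *$(\eta,\xi,R)$-regular* if $\|1+|X|\|_{2K}\le R$ and

$$\operatorname{var}f(X)\le\eta^2\,\mathbb E|\nabla f(X)|^2+\xi^2 \tag{3}$$

for every smooth $f$ with $|\nabla f(x)|\le(1+|x|)^K$. In this appendix $B$ denotes a quantity of the form $(2dKR)^{CK}$, which may change between occurrences.

**Lemma 1.** *Let $X$ have a regular law, and let $p$ be the density of $Y=X+Z$. There is a polynomial map $Q$, of degree at most $K$, such that*

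$$\mathbb E|\nabla\log p(Y)+Q(Y)|^2\le4d\,b^K+B\xi .$$

*Proof.* It suffices to treat one coordinate, say $\rho(y)=-\partial_1\log p(y)=\mathbb E(Z_1\mid Y=y)$. Clearly $\mathbb E\rho(Y)^2\le1$. Two applications of Jensen's inequality give

$$e^{|\nabla\log p(y)|^2/2}\le\mathbb E\big(e^{|y-X|^2/2}\mid Y=y\big)=\big(\mathbb Ee^{-|y-X|^2/2}\big)^{-1}\le e^{\mathbb E|y-X|^2/2},$$

so $|\rho(y)|\le|y|+R$.

For a function $f$ of polynomial growth, write $\bar f(x)=\mathbb Ef(x+Z)$. Parseval's identity for Hermite expansions reads

$$\mathbb E\{f(x+Z)g(x+Z)\}=\sum_{j\ge0}\frac{\langle\nabla^j\bar f(x),\nabla^j\bar g(x)\rangle}{j!}. \tag{4}$$

Put $F=\bar\rho$, and define

$$a_j=\frac{\|\nabla^jF(X)\|_2}{\sqrt{j!}},\qquad T_n=\Big(\sum_{j\ge n}a_j^2\Big)^{1/2}.$$

By (4), $T_0\le1$ and $|\nabla^jF(x)|\le\sqrt{j!}\,(|x|+R+\sqrt d)$. We show that $T_n$ decays geometrically.

*Centring the derivatives.* Fix $2\le n\le K+1$. Let $P_n(x)=\sum_{j<n}\langle c_j,x^{\otimes j}\rangle/j!$ be the polynomial for which $H=F-P_n$ satisfies $\mathbb E\nabla^jH(X)=0$ for all $j<n$. Its symmetric coefficient tensors are found from the top down, through

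$$c_j=\mathbb E\nabla^jF(X)-\sum_{j<l<n}\frac{c_l[\mathbb EX^{\otimes(l-j)}]}{(l-j)!},$$

where brackets denote contraction. Downward induction gives $|c_j|\le\sqrt{K!}\,(2R)^{n-1-j}$. Hence all derivatives of $H$ of order at most $K+1$ are bounded by $B(1+|x|)^K$.

Apply (3) to each entry of $\nabla^jH/B$ and sum over the entries. For $j<n$ this gives

$$\|\nabla^jH(X)\|_2\le\eta\|\nabla^{j+1}H(X)\|_2+B\xi.$$

Let $\beta=\eta\sqrt{K+1}\le1/2$. Since $\nabla^nH=\nabla^nF$ and $n!/j!\le(K+1)^{n-j}$, iteration yields

$$h_j:=\frac{\|\nabla^jH(X)\|_2}{\sqrt{j!}}\le\beta^{n-j}a_n+B\xi,\qquad j<n. \tag{5}$$

*Orthogonality.* The map $f\mapsto\bar f$ is a degree-preserving bijection on polynomials. So $H=\bar\psi$, where $\psi$ is $\rho$ minus a polynomial of degree less than $n$. Because $n\ge2$, Gaussian integration by parts gives

$$\mathbb E\{\rho(Y)\psi(Y)\}=\mathbb E\{Z_1\psi(X+Z)\}=\mathbb E\,\partial_1H(X)=0.$$

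Expand the left-hand side using (4). The terms with $j\ge n$ sum to $T_n^2$. By Cauchy–Schwarz and (5),

$$T_n^2\le\sum_{j<n}a_jh_j\le T_nV_n+B\xi,\qquad\text{where}\quad V_n=\sum_{j<n}\beta^{n-j}T_j .$$

*Decay.* It follows that $T_n\le V_n+B\sqrt\xi$, and therefore

$$V_{n+1}=\beta(V_n+T_n)\le2\beta V_n+B\sqrt\xi .$$

Since $V_2\le2\beta$, we obtain $T_{K+1}\le(2\beta)^K+B\sqrt\xi$. Finally take $n=K+1$. By (4) and (5),

$$\mathbb E\psi(Y)^2=T_n^2+\sum_{j<n}h_j^2\le\tfrac53T_n^2+B\xi\le4b^K+B\xi .$$

Summing over the $d$ coordinates completes the proof. ∎

**Lemma 2.** *Let $\nu$ and $\nu'$ be $(\eta,\xi,R)$-regular. Suppose that their expectations of each monomial of degree at most $2K$ differ by at most $\xi$. Then, for every $t_*\ge1$,*

$$\mathrm{TV}\{\nu*N(0,I),\nu'*N(0,I)\}^2\le12d\,b^K+\frac{2R^2}{t_*}+\xi(2dKRt_*)^{CK}. \tag{6}$$

*Proof.* Let $p_t$ and $p_t'$ be the densities obtained by convolving with $N(0,tI)$. Put $\rho_t=-\nabla\log p_t$ and $\rho'_t=-\nabla\log p'_t$. Consider the Jensen–Shannon divergence

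$$\mathcal J(t)=\tfrac12\mathrm{KL}\Big(p_t\,\Big\|\,\frac{p_t+p'_t}2\Big)+\tfrac12\mathrm{KL}\Big(p'_t\,\Big\|\,\frac{p_t+p'_t}2\Big).$$

Pinsker's inequality gives $\mathrm{TV}(p_1,p_1')^2\le2\mathcal J(1)$, and convexity of KL gives $\mathcal J(t)\le R^2/t$. By de Bruijn's identity, the derivative of entropy along the heat flow is half the Fisher information. Applying this to $p_t$, $p'_t$ and their average gives

$$-\mathcal J'(t)=\frac14\int\frac{p_tp'_t}{p_t+p'_t}\,|\rho_t-\rho'_t|^2 .$$

Let $Q_t$ be the $L^2(p_t)$ projection of $\rho_t$ onto polynomial maps of degree at most $K$, and let $e_t$ be its squared error. Define $Q'_t$ and $e'_t$ in the same way from $p'_t$, and put $D=Q_t-Q'_t$. The weight in the last display is at most $\min(p_t,p'_t)$, so

$$-\mathcal J'(t)\le\tfrac34\big(e_t+e'_t+\mathbb E_{p_t}|D|^2\big). \tag{7}$$

If $X\sim\nu$ and $t\ge1$, the law of $X/\sqrt t$ is $(\eta/\sqrt t,\xi,R)$-regular. Lemma 1 and rescaling give

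$$e_t,\ e'_t\le4d\,b^Kt^{-K-1}+B\xi .$$

Integration by parts and the definition of the projections give $\mathbb E_{p_t}\langle Q_t,D\rangle=\mathbb E_{p_t}\operatorname{div}D$, and the analogous identity for $p'_t$ and $Q'_t$. Hence

$$\mathbb E_{p_t}|D|^2=(\mathbb E_{p_t}-\mathbb E_{p'_t})\big(\operatorname{div}D-\langle Q'_t,D\rangle\big). \tag{8}$$

The polynomial on the right has degree at most $2K$, and we now bound its coefficients. We have $\mathbb E_{p_t}|Q_t|^2\le d$ and $\Pr(|X|\le2R)\ge3/4$. So there is an $x$ with $|x|\le2R$ and $\mathbb E|Q_t(x+\sqrt tZ)|^2\le2d$.

Expand each coordinate of $Q_t$ in the orthonormal Hermite polynomials of $(y-x)/\sqrt t$. There are at most $(d+1)^K$ terms, with coefficients at most $\sqrt{2d}$ in absolute value. As a polynomial in $y$, each basis element has absolute coefficient sum at most $K^{K/2}(1+2R)^K$. Thus the absolute coefficient sum of $Q_t$ is at most $B$. The same bound holds for $Q'_t$, and hence for the polynomial in (8).

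By the binomial theorem and Hölder's inequality, the moments of $p_t$ and $p'_t$ up to order $2K$ differ by at most $\xi(1+\sqrt{2Kt})^{2K}$. Therefore (8) is at most $\xi(2dKRt)^{CK}$. Integrating (7) over $[1,t_*]$ proves (6). ∎

To deduce Theorem 1, rescale so that $\sigma=1$. If $b>1$ there is nothing to prove. Otherwise both laws are $(\eta,0,R)$-regular for some finite $R$, and we let $t_*\to\infty$ in (6). ∎

## Appendix B. Proof of Proposition 1

**Step 1: choice of constants.** Put

$$K=\lceil\Lambda\rceil,\qquad \eta^2=\frac{e^{-4}}{4(K+1)},\qquad s^2=\frac{\eta^2}2,$$

so that $b=e^{-4}$. Choose units in which $\sigma^2=1+s^2\le2$. Then $Y$ has the law of $X+Z$, where $X=G(U)+sZ'$ and $Z'$ is a further independent standard normal vector.

We claim that

$$\|1+|X|\|_{8K}\le A:=e^{C\Lambda}. \tag{9}$$

In case (b), $|S-\mathbb ES|\le q\sigma$. In case (a), let $U'$ be an independent copy of $U$. Since $8K\le2\Lambda^2$, the inequality of Pisier (1986) and Assumption 2 give

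$$\|S-\mathbb ES\|_{8K}\le\tfrac\pi2\|\nabla G(U)U'\|_{8K}\le\tfrac\pi2\kappa\sigma\sqrt{q+8K}.$$

Together with $|\mathbb ES|\le\sigma e^\Lambda$, this proves (9).

Set $R=A/\delta$ and $t_*=6R^2/\delta^2$. Choose $\xi$ so that the last term of (6) equals $\delta^2/3$; then $\xi\ge e^{-C\Lambda^2}$. Since $12de^{-4K}\le\delta^2/3$, Lemma 2 bounds the total variation distance by $\delta$ with these choices.

**Step 2: conditioning on noisy seeds.** Let $\tau\in(0,1/2]$, to be fixed below. Draw $W$ from the law of the seeds, and generate $U$ from it as follows.

- In case (a), let $U=\sqrt{1-\tau}\,W+\sqrt\tau\,V$, with $V$ an independent standard normal vector.
- In case (b), independently for each $i$, let $U_i=W_i$ with probability $1-\tau$, and draw $U_i$ afresh otherwise.

In both cases $U$ has the correct law. Let $\nu_w$ be the law of $X$ given $W=w$, and use the subscript $w$ for conditional moments. We claim that, for the test functions in (3),

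$$\operatorname{var}_wf(X)\le\mathbb E_w\big[\{s^2+C_1\tau\|\Gamma(U)\|_{\rm op}\}\,|\nabla f(X)|^2\big]. \tag{10}$$

Here $C_1$ is an absolute constant that exceeds $2\exp\{2/(\Lambda s^2)\}$; one exists because $\Lambda s^2\ge c$.

In case (a), (10) follows from the Gaussian Poincaré inequality in $(V,Z')$.

In case (b), let $g(u)=\mathbb Ef\{G(u)+sZ'\}$. The Gaussian Poincaré inequality in $Z'$ gives

$$\operatorname{var}_wf(X)\le s^2\,\mathbb E_w|\nabla f(X)|^2+\operatorname{var}_wg(U).$$

Let $v_i(u)$ be the mean squared change in $g(u)$ when $u_i$ is redrawn from its original law. Given $W=w$ and the other seeds, the variance of $g(U)$ is at most its mean squared deviation from the value at $U_i=w_i$. This is $\tau$ times $v_i$ evaluated at $U_i=w_i$. The event $U_i=w_i$ has conditional probability at least $1/2$, so the Efron–Stein inequality gives

$$\operatorname{var}_wg(U)\le2\tau\sum_i\mathbb E_wv_i(U).$$

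If redrawing a seed changes $G$ by $D$, it changes $g$ by $\int_0^1\mathbb E\langle\nabla f\{G(u)+tD+sZ'\},D\rangle\,dt$. The likelihood ratio of $N(tD,s^2I)$ to $N(0,s^2I)$ has second moment $e^{t^2|D|^2/s^2}\le C_1/2$. By Cauchy–Schwarz, the squared change in $g$ is therefore at most

$$\tfrac12C_1\,\mathbb E\langle\nabla f\{G(u)+sZ'\},D\rangle^2 .$$

Averaging over the redrawn seed and summing over $i$ produces $\Gamma(u)$, which proves (10).

Now take $\tau=\eta^2/(2C_1C_2\kappa^2)$, where $C_2$ is a large absolute constant. The factor in braces in (10) is at most $\eta^2$ whenever $\|\Gamma\|_{\rm op}\le C_2\kappa^2$. Hence $\nu_w$ satisfies (3) with $\xi^2$ replaced by

$$\omega(w)=\mathbb E_w\big[\|\Gamma\|_{\rm op}\,(1+|X|)^{2K}\,\mathbf 1\{\|\Gamma\|_{\rm op}>C_2\kappa^2\}\big].$$

Hölder's inequality with exponents $(4,4,2)$, followed by (9), Assumption 2 and Markov's inequality, gives

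$$\mathbb E\,\omega(W)\le2\kappa^2A^{2K}(2/C_2)^{\Lambda^2/2}.$$

Neither $A$ nor $\xi$ depends on $C_2$, so we can fix $C_2$ to make this at most $\delta\xi^2$. Two applications of Markov's inequality now show that $\nu_W$ is $(\eta,\xi,R)$-regular with probability at least $1-2\delta$. Notice that $1/\tau\le C\kappa^2\Lambda$.

**Step 3: the conditional moments have low degree.** Let $M(w)$ be the vector of all monomial moments of $\nu_w$ up to order $2K$. It has at most $(d+1)^{2K}$ entries. By (9), each has the form $\mathbb E\{f(U)\mid W=w\}$, with $\|f(U)\|_2\le A^{2K}$.

Conditional expectation given $W$ multiplies the Hermite component of degree $j$ by $(1-\tau)^{j/2}$ in case (a). It multiplies the Hoeffding component of order $j$ by $(1-\tau)^j$ in case (b). Let $\tilde M$ retain the components of $M$ up to order $k$. Then $\mathbb E|\tilde M(W)|^2\le e^{C\Lambda^2}$, and

$$\mathbb E|M(W)-\tilde M(W)|^2\le(d+1)^{2K}A^{4K}e^{-\tau k}\le\delta\xi^2/9$$

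for an integer $k\le C\kappa^2\Lambda^3$ that is the same for all simulators.

Call $w$ *good* if $\nu_w$ is regular and $|M(w)-\tilde M(w)|\le\xi/3$. Then $W$ is good with probability at least $1-3\delta$.

**Step 4: a common seed space.** In case (a), all simulators share the Gaussian space $\Omega=\mathbb R^q$. The entries of $\tilde M$ lie in the space $\mathcal P$ of polynomials of degree at most $k$, whose dimension is at most $(q+1)^k$.

In case (b), the seed spaces are arbitrary, so we discretize them. For each $i$, draw $n_0=\lceil q^2/\delta^2\rceil$ independent values from the law of $W_i$, and replace that law by their empirical distribution. Leave the conditional laws $\nu_w$ unchanged.

Make these replacements one at a time. At the $i$-th, condition on the seeds other than $U_i$, whose law the replacement does not affect. The density $g_z$ of $Y$ given $W_i=z$ is then a mixture of $N(x,\sigma^2I)$ densities, with every $x$ within $\sigma$ of a common point $x_0$. If $\phi_0$ is the $N(x_0,\sigma^2I)$ density, convexity gives $\int g_z^2/\phi_0\le e$. By Cauchy–Schwarz, the expected change in total variation is at most

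$$\frac12\int\Big\{\frac{\operatorname{var}g_{W_i}(y)}{n_0}\Big\}^{1/2}dy\le\frac12\Big(\frac e{n_0}\Big)^{1/2}\le\frac\delta q .$$

The total expected change is thus at most $\delta$. Moreover, a uniform point of the random grid has marginally the law of $W$. By Markov's inequality, some grid has all three of the following properties:

- the law of $Y$ changes by at most $4\delta$;
- at most a fraction $12\delta$ of the grid points fail to be good;
- the grid average of $|\tilde M|^2$ is at most $e^{C\Lambda^2}$.

Identify this grid with $\Omega=\{1,\dots,n_0\}^q$, under the uniform law. The entries of $\tilde M$ lie in the space $\mathcal P$ spanned by functions of at most $k$ coordinates, whose dimension is at most $(qn_0+1)^k$.

**Step 5: counting.** In either case, $\tilde M$ lies in a ball of radius $e^{C\Lambda^2}$ within a fixed subspace of vector-valued $L^2(\Omega)$. The dimension of this subspace is at most

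$$(d+1)^{2K}\dim\mathcal P\le\exp(C\kappa^2\Lambda^4).$$

Partition the ball into cells of diameter at most $\xi\sqrt\delta/3$. By the usual volume argument, the logarithm of the number of cells needed is at most $C\Lambda^2$ times the dimension.

Take two simulators of the same type whose functions $\tilde M$ and $\tilde M'$ lie in one cell. Outside a subset of $\Omega$ of probability at most $25\delta$, the point $w$ is good for both, and $|\tilde M(w)-\tilde M'(w)|\le\xi/3$. At such points the conditional moments differ by at most $\xi$. By Lemma 2, the conditional laws of $Y$ are then within $\delta$ of each other.

Average over $\Omega$ and add the two discretization errors. The two densities are within $25\delta+\delta+8\delta=34\delta$. Choosing one density from each occupied cell, for each of the two types, completes the proof. ∎

## Appendix C. Proofs of Theorems 2 and 3

For Theorem 2, let $p^\circ$ be the density of a simulator $S$ that satisfies the assumptions, with $\mathrm{TV}(p,p^\circ)\le\varepsilon_0$. The Gaussian Poincaré or Efron–Stein inequality gives $\mathbb E|S-\mathbb ES|^2\le\mathbb E\operatorname{tr}\Gamma\le d\kappa^2\sigma^2$. Hence $|Y_0-\mathbb ES|\le\sigma e^\Lambda$, except with probability at most $\delta+\varepsilon_0$. On this event, Proposition 1 applies to the simulator translated by $-Y_0$, and it gives

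$$\min_j\mathrm{TV}(\tilde p_j,p)\le34\delta+\varepsilon_0.$$

Let $\Delta=\max_{j,l}|P_m(A_{jl})-\int_{A_{jl}}p|$. The distance between any two candidates is attained on one of the sets $A_{jl}$. So the definition of $\hat p$ gives $\mathrm{TV}(\hat p,\tilde p_j)\le2\{\mathrm{TV}(\tilde p_j,p)+\Delta\}$ for every $j$, and consequently

$$\mathrm{TV}(\hat p,p)\le3\min_j\mathrm{TV}(\tilde p_j,p)+2\Delta .$$

Hoeffding's maximal inequality gives $\mathbb E(\Delta\mid Y_0)\le\{\log(2N^2)/(2m)\}^{1/2}$, which is at most $\delta$ for the stated $m$. The expected error is therefore at most $105\delta+4\varepsilon_0\le\varepsilon+4\varepsilon_0$. ∎

For Theorem 3, let $P$ and $Q$ be two joint laws of parameter and data. Compare each with the law that has the data marginal of $P$ and the posterior of $Q$. The triangle inequality gives

$$\int\mathrm{TV}\{P(\cdot\mid y),Q(\cdot\mid y)\}\,P(dy)\le2\,\mathrm{TV}(P,Q). \tag{11}$$

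In part (i), run Algorithm 1 at one parameter value in each cell, and use the result as the likelihood throughout that cell. The estimated joint law has expected error at most $2\varepsilon$, so (11) gives the claim.

In part (ii), the map $(\theta,u)\mapsto\{\sigma\theta/h,\,G(\theta,u)\}$ is $\kappa\sigma$-Lipschitz. Apply Theorem 2 to it and rescale the first block. This estimates the joint law of $(\theta+hZ',Y)$, with $Z'$ an independent standard normal vector, with expected error at most $\varepsilon$. Again (11) gives the claim. ∎

## Appendix D. Proof of Theorem 4

Take $\sigma=1$ and $d$ large. We construct a random simulator that is $\kappa$-Lipschitz with probability tending to one, and for which the average risk tends to one. This implies the theorem. All estimates are uniform in $\kappa$.

**Step 1: noisy angles.** Let $\varphi_i=2\pi\Phi(U_i)$. These angles are independent and uniform, and $u\mapsto\varphi$ is $\sqrt{2\pi}$-Lipschitz. With $\ell=\kappa/4$, let the first $2q$ outputs be $\ell(\cos\varphi_i,\sin\varphi_i)$, for $i=1,\dots,q$.

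Let $\psi_i$ be the argument of the $i$-th pair after noise is added. By rotation invariance, $\psi_i=\varphi_i+\zeta_i$, where the $\zeta_i$ are independent of each other and of $\varphi$. Each is distributed as the argument of $(\ell,0)+Z_0$, with $Z_0\sim N(0,I_2)$. Under this representation,

$$1-\cos\zeta_i\le2|Z_0|^2/\ell^2 .$$

The mean $\lambda=\mathbb E\cos\zeta_i$ vanishes at $\ell=0$ and is strictly increasing in $\ell$. Hence there is an absolute constant $C_0\ge1$ such that, for all $\kappa\ge1$,

$$\lambda\ge e^{-C_0/\kappa^2},\qquad\operatorname{var}(\cos\zeta_i)\le C/\kappa^4 .$$

Set $k=\lfloor\kappa^2\log q/(8C_0)\rfloor$. Then $2\le k\le q/2$ and $\lambda^k\ge q^{-1/8}$.

**Step 2: a random function of the angles.** Let $\mathcal W$ be the set of vectors in $\{-1,0,1\}^q$ with exactly $k$ non-zero entries, and let $M=|\mathcal W|=2^k\binom qk$. Define

$$\Psi(\varphi)=M^{-1/2}\big(\cos\langle w,\varphi\rangle+\sin\langle w,\varphi\rangle\big)_{w\in\mathcal W}.$$

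The symmetries of $\mathcal W$ give $|\Psi|=1$, $\mathbb E\,\Psi(\varphi)\Psi(\varphi)^T=I/M$ and $\nabla\Psi^T\nabla\Psi=(k/q)I$. They also give

$$\langle\Psi(\varphi),\Psi(\psi)\rangle=\binom qk^{-1}\sum_{|I|=k}\ \prod_{i\in I}\cos\zeta_i .$$

This inner product has mean $\lambda^k$, and its derivative in each $\cos\zeta_i$ is at most $k/q$ in absolute value. By the Efron–Stein inequality, its variance is at most $Ck^2/(q\kappa^4)\le C\log^2q/q$. Therefore

$$\Pr\{\langle\Psi(\varphi),\Psi(\psi)\rangle\ge q^{-1/8}/2\}\to1. \tag{12}$$

Let $\Xi$ be a $q\times M$ matrix of independent standard normal variables. Let the next $q$ outputs be

$$r(\varphi)=a\,\Xi\Psi(\varphi),\qquad a=\frac{\ell}{5\sqrt{k\log q}},$$

and set any remaining outputs to zero. Notice that $a$ is of order $1/\log q$.

**Step 3: the Lipschitz constant.** For fixed $\varphi$, the Jacobian $\nabla r(\varphi)$ is $a\sqrt{k/q}$ times a $q\times q$ standard normal matrix. The norm of such a matrix exceeds $2\sqrt q+t$ with probability at most $e^{-t^2/2}$.

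Take a grid of at most $(7q)^q$ points, such that every $\varphi$ is within $1/(2q)$ of a grid point in each coordinate. For unit vectors $z$ and $v$, the function $\langle z,\nabla r(\varphi)v\rangle$ is a trigonometric polynomial of degree at most one in each angle. By Bernstein's inequality, each of its partial derivatives is bounded by its supremum norm. That norm is therefore at most twice the maximum over the grid.

A union bound with $t=2\sqrt{q\log(7q)}$ shows that, with probability tending to one,

$$\sup_\varphi\|\nabla r(\varphi)\|_{\rm op}\le5a\sqrt{k\log q}=\ell.$$

The whole simulator then has Lipschitz constant at most $\sqrt{4\pi}\,\ell\le\kappa$.

**Step 4: what the simulations reveal.** We have $M/q\ge\binom{q-1}{k-1}\ge(q/k)^{k-1}$ and $q/k\ge2d/(\kappa^2\log d)$. So the assumed bound on $m$ implies $m\le M/q$, if $c$ is small enough.

Each evaluation of $G$ reveals $\Xi\Psi$ at one point. Let $\Pi$ be the orthogonal projection onto the complement of the span of the queried vectors $\Psi$. Condition on the evaluations and on the randomness of the procedure. By induction on the queries, $\Xi(I-\Pi)$ is then known, while $\Xi\Pi$ has the law of $\Xi'\Pi$, for a fresh standard normal matrix $\Xi'$.

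For $y\in\mathbb R^d$, let $\psi(y)$ be the arguments of its first $q$ pairs, and let $y''$ be its next $q$ coordinates. Consider the set

$$E=\big\{y:\ \langle y'',\Xi\Pi\Psi\{\psi(y)\}\rangle>q^{1/4}|y''|\big\}.$$

For each fixed $y$, the inner product is conditionally centred, with variance at most $|y''|^2$. The density $\hat p$ is conditionally fixed, so Chebyshev's inequality gives

$$\mathbb E\int_E\hat p\le q^{-1/2}. \tag{13}$$

Now draw a new $Y$ from the simulator. We can write $Y''=a\,\Xi\Pi\Psi(\varphi)+V$, where $V$ is conditionally independent of $\Xi\Pi$. Both $\mathbb E|V|^2$ and $\mathbb E|Y''|^2$ are at most $q(1+a^2)$. The rows of $\Xi\Pi$ are conditionally independent, so a variance calculation gives

$$\langle Y'',\Xi\Pi\Psi(\psi)\rangle=aq\,\langle\Pi\Psi(\varphi),\Psi(\psi)\rangle+O_P(\sqrt q).$$

Moreover, $\mathbb E|(I-\Pi)\Psi(\varphi)|^2\le m/M\le1/q$. By (12), the right-hand side is therefore at least $cq^{7/8}/\log q$, with probability tending to one. On the other hand, $q^{1/4}|Y''|=O_P(q^{3/4})$. Thus $\mathbb E\int_Ep\to1$. Together with (13), this gives $\mathbb E\,\mathrm{TV}(\hat p,p)\to1$. ∎
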